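\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrC{{\mathcal C}}
\def\scrG{{\mathcal G}}
\def\scrH{{\mathcal H}}
\def\scrP{{\mathcal P}}
\def\scrR{{\mathcal R}}
\def\scrS{{\mathcal S}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\eps{\epsilon}
\def\HS{\mathrm{HS}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Op{\operatorname{Op}}
\def\Tr{\operatorname{Tr}}
\def\supp{\operatorname{supp}}

\title[A short derivation of the linear Boltzmann equation]{A short derivation of the linear Boltzmann equation from the damped quantum Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Griffin states that the damped quantum Lorentz gas is governed by the linear Boltzmann equation when first the density and then the damping tend to zero, whether the scatterers are ordered or disordered. We give a short proof which does not expand in the number of collisions. One corrector is attached to each scatterer, and the collision operator appears as the Riemann sum of the undamped parts of these correctors. The proof needs no smallness of the potential, works in every dimension $d\geq2$, and gives convergence in Hilbert--Schmidt norm for all square-integrable initial data.
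\end{abstract}

\maketitle

\section{Introduction}

In the quantum Lorentz gas a particle moves through an array of fixed potentials, one at each point of a discrete set $\scrP\subset\RR^d$. When the array is dilute one would like to replace the quantum dynamics by a kinetic equation, and which equation is correct depends on $\scrP$. For classical particles, random configurations give the linear Boltzmann equation \cite{Gallavotti,Spohn78,BBS} and lattices do not \cite{MS}. For quantum particles the linear Boltzmann equation has been derived for random potentials at weak coupling \cite{Spohn77,EY} and at low density \cite{EE,Mikkelsen}, while the results of \cite{GM1,GM2} point to a different low-density limit for periodic potentials.

Damping removes this dependence on $\scrP$. Castella \cite{Castella1,Castella2} obtained the space-homogeneous linear Boltzmann equation for one scatterer on a torus by damping the off-diagonal part of the density matrix. Griffin \cite{Griffin} formulated a damped model in $\RR^d$ and derived the position-dependent equation for a general class of configurations. The model and the limit theorem considered here are Griffin's, and our purpose is to give a simpler proof.

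The argument in \cite{Griffin} expands the solution to all orders in the potential. Each term is divided into damped and undamped regions and estimated by combinatorial and stationary phase arguments. The series is summed under a smallness condition on the coupling \cite[Theorems 2--4]{Griffin}, and the result is identified using Castella's resummation of the Born series \cite{Castella2}. We use none of these steps. The damped evolution is a contraction in Hilbert--Schmidt norm, so it is enough to find the limit of its \emph{generator} on suitably corrected test functions. This takes one algebraic identity, \eqref{identity} below, and a calculation for a single scatterer.

The device of correcting test functions goes back to Kurtz \cite{Kurtz69,Kurtz73}. Bal, Papanicolaou and Ryzhik \cite{BPR} used it to obtain a kinetic limit for Schr\"odinger equations with a random potential that is Markovian in time. Placing one corrector at each of many small obstacles is familiar from the work of Cioranescu and Murat \cite{CM} on perforated domains.

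We now describe the model. Let $d\geq 2$, write $\e(u)=\e^{2\pi\ii u}$, and put $\widehat\varphi(y)=\int\varphi(x)\e(-x\cdot y)\dd x$. The Hamiltonian is
\begin{equation}
H_{h,\lambda}=-\frac{h^2}{8\pi^2}\Delta+\sum_{q\in\scrP}\lambda(r^{d-1}q)\,W(r^{-1}(x-q)),
\end{equation}
where $W\in\scrS(\RR^d)$ and $\lambda\in C_c(\RR^d)$ are real-valued. We assume that distinct points of $\scrP$ are at distance at least $b_\scrP>0$, and that
\begin{equation}\label{riemann}
\lim_{s\to0}s^d\sum_{q\in\scrP}g(sq)=\int_{\RR^d}g(x)\dd x\qquad\text{for all } g\in C_c^\infty(\RR^d).
\end{equation}
By uniform approximation, \eqref{riemann} then holds for all $g\in C_c(\RR^d)$. Let $\Gamma\in C_c^\infty(\RR^d)$ take values in $[0,1]$ and equal $1$ near the origin. For $\alpha>0$ the damped von Neumann equation reads, in momentum representation,
\begin{equation}\label{damped}
\partial_t\widehat\rho_t(y,y')=-\frac{2\pi\ii}{h}[\widehat H_{h,\lambda},\widehat\rho_t](y,y')-\frac{\alpha^d}{h}\bigl(1-\Gamma(\alpha h^{1-d}(y-y'))\bigr)\widehat\rho_t(y,y').
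\end{equation}
It is solved in the space of Hilbert--Schmidt operators. A function $a$ on phase space is quantised by
\begin{equation}
\Op_{r,h}(a)\varphi(x)=r^{d(d-1)/2}h^{d/2}\int_{\RR^{2d}}a(\tfrac12r^{d-1}(x+x'),hy)\,\e((x-x')\cdot y)\,\varphi(x')\dd x'\dd y .
\end{equation}

For a single scatterer of strength $\mu\in\RR$ put $H_\mu=-\frac1{8\pi^2}\Delta+\mu W$ and
\begin{equation}\label{Tdef}
R_\mu(z)=(z-H_\mu)^{-1},\qquad T_\mu(z)=\mu W+\mu^2WR_\mu(z)W\qquad(\Im z>0).
\end{equation}
Boundary values are supplied by the following classical result, in which $\langle x\rangle=(1+|x|^2)^{1/2}$.

\medskip\noindent\textbf{Limiting absorption principle} (Agmon \cite[Theorem 4.2]{Agmon}, with the absence of positive eigenvalues due to Kato \cite{Kato}).
\emph{For each $\mu\in\RR$, the operator $M_\mu(z)=\langle x\rangle^{-1}R_\mu(z)\langle x\rangle^{-1}$ on $L^2(\RR^d)$ extends to a norm-continuous function of $z$ on $\{\Re z>0,\ \Im z\geq0\}$.}
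\medskip

Thus $T_\mu(E)$ is defined for $E>0$. By the resolvent identity, $1+\mu WR_\mu(E+\ii0)$ is the inverse of $1-\mu WR_0(E+\ii0)$ on $\langle x\rangle^{-1}L^2$. Hence $T_\mu(E)$ is the solution of the equation $T=\mu W(1+R_0(E+\ii0)T)$, which is the definition used in \cite{Griffin}. We write $T_\mu(z;y,y')$ for the momentum kernel and $E_y=\frac12|y|^2$, and define
\begin{equation}\label{Sigma}
\Sigma_\mu(y,y')=8\pi^2\,|T_\mu(E_y;y,y')|^2\,\delta(|y|^2-|y'|^2).
\end{equation}

\begin{thm}\label{main}
Let $a,b\in L^2(\RR^{2d})$, and let $\rho_t$ solve \eqref{damped} with $\rho_0=\Op_{r,h}(a)$. For every $t>0$,
\begin{equation}\label{weak}
\lim_{\alpha\to0}\lim_{r=h\to0}\Tr\bigl(\rho_{r^{1-d}t}\Op_{r,h}(b)\bigr)=\int_{\RR^{2d}}f(t,x,y)\,b(x,y)\dd x\dd y,
\end{equation}
where $f$ is the solution of the linear Boltzmann equation
\begin{equation}\label{LB}
(\partial_t+y\cdot\nabla_x)f(t,x,y)=\int_{\RR^d}\bigl[\Sigma_{\lambda(x)}(y,y')f(t,x,y')-\Sigma_{\lambda(x)}(y',y)f(t,x,y)\bigr]\dd y'
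\end{equation}
with $f(0)=a$. Moreover,
\begin{equation}\label{strong}
\lim_{\alpha\to0}\lim_{r=h\to0}\bigl\|\rho_{r^{1-d}t}-\Op_{r,h}(f(t))\bigr\|_{\HS}=0.
\end{equation}
\end{thm}

Here $f$ is the unique mild solution in $C([0,\infty);L^2)$; see the end of Section \ref{sec:LB}. Theorem \ref{main} contains \cite[Theorem 1]{Griffin}, where $d\geq3$, $a$ and $b$ are Schwartz functions, $\lambda$ is smooth, and \eqref{riemann} is assumed with a rate.

Besides limiting absorption and basic functional analysis, the proof uses only the following textbook result.

\medskip\noindent\textbf{Trotter--Kato theorem} (\cite[Chapter 1, Theorem 6.1]{EK}).
\emph{Let $G_n$ generate strongly continuous contraction semigroups on a Hilbert space $\scrH$, and let $G$ generate one on a closed subspace $\scrH'$. Suppose that for each $g$ in a core for $G$ there are $g_n$ in the domain of $G_n$ with $g_n\to g$ and $G_ng_n\to Gg$. Then $\e^{tG_n}a\to\e^{tG}a$ for all $a\in\scrH'$ and $t\geq0$.}
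\medskip

Section \ref{sec:rescale} rewrites \eqref{damped} as a contraction semigroup on phase space. Section \ref{sec:single} treats one scatterer at a fixed damping rate. In Section \ref{sec:limit} we build the corrector and let $r\to0$. In Section \ref{sec:LB} we let $\alpha\to0$ and prove Theorem \ref{main}.

\section{Rescaling the Equation}\label{sec:rescale}

From now on $h=r\leq1$, and
\[
\eps=r^d,\qquad\beta=\alpha^d,\qquad X_q=r^{-1}q,\qquad x_q=\eps X_q=r^{d-1}q .
\]
Let $\scrH=L^2(\RR^{2d})$, with norm $\|\cdot\|$, and let $\tilde g(\xi,y)$ be the Fourier transform of $g\in\scrH$ in $x$. Inner products are linear in the second argument, and $K(y,y')$ always denotes the momentum kernel of an operator $K$.

The unitary dilation $x=rX$ turns $H_{r,\lambda}$ into $H_0+\sum_q\lambda(x_q)W(X-X_q)$. It turns $\Op_{r,r}(g)$ into $\eps^{d/2}\Op_\eps(g)$, where
\begin{equation}\label{Opeps}
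\Op_\eps(g)(y,y')=\eps^{-d}\,\tilde g\bigl(\eps^{-1}(y-y'),\tfrac12(y+y')\bigr).
\end{equation}
Every Hilbert--Schmidt operator $K$ equals $\Op_\eps(k)$ for a unique symbol $k\in\scrH$, and
\begin{equation}\label{symbol}
\tilde k(\xi,y)=\eps^dK(y+\tfrac12\eps\xi,y-\tfrac12\eps\xi),\qquad\|k\|^2=\eps^d\|K\|_\HS^2 .
\end{equation}
In particular,
\begin{equation}\label{isometry}
\|\Op_{r,r}(g)\|_\HS=\|g\|,\qquad\Tr\bigl(\Op_{r,r}(g)\Op_{r,r}(b)\bigr)=\int_{\RR^{2d}}g\,b\dd x\dd y .
\end{equation}

On symbols, $-2\pi\ii[H_0,\,\cdot\,]$ acts as the skew-adjoint operator $L=-\eps\,y\cdot\nabla_x$, and $-2\pi\ii[\lambda(x_q)W(X-X_q),\,\cdot\,]$ acts as a bounded skew-adjoint operator $L_q$. Only the points $q$ with $\lambda(x_q)\neq0$ contribute, and there are $O(\eps^{1-d})$ of them. Let $\Gamma_\alpha$ be the operator which multiplies $\tilde g$ by $\Gamma(\alpha\xi)$. The solution of \eqref{damped} is then
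\begin{equation}\label{generator}
\rho_{r^{1-d}t}=\Op_{r,r}(\e^{tG_\eps}a),\qquad G_\eps=\frac1\eps\Bigl(L+\sum_qL_q-\beta(1-\Gamma_\alpha)\Bigr).
\end{equation}
The operator $G_\eps$ has the same domain as $y\cdot\nabla_x$. It generates a contraction semigroup because $0\leq\Gamma_\alpha\leq1$.

Our test functions form the dense subspace
\begin{equation}
\scrC=\operatorname{span}\bigl\{\phi(x)\psi(y):\ \widehat\phi\in L^2\text{ has compact support},\ \psi\in C_c^\infty(\RR^d\setminus\{0\})\bigr\}.
\end{equation}
This is a core for $y\cdot\nabla_x$, and so for its bounded perturbations. Indeed, $y\cdot\nabla_x$ multiplies $\tilde g$ by the locally bounded function $2\pi\ii\,y\cdot\xi$. We may therefore cut $\tilde g$ off to a compact subset of $\RR^d\times(\RR^d\setminus\{0\})$, and then approximate in $L^2$ with supports in a slightly larger compact set.

\section{Solving the Single-Scatterer Problem}\label{sec:single}

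Put $V=\mu W$, $U(s)=\e^{-2\pi\ii sH_\mu}$, $U_0(s)=\e^{-2\pi\ii sH_0}$ and $D=(2\pi\ii)^{-1}\nabla$. For a Hilbert--Schmidt operator $F$, the equation $\beta K+2\pi\ii[H_\mu,K]=F$ has the solution
\begin{equation}
K=\scrR_\mu F:=\int_0^\infty\e^{-\beta s}\,U(s)FU(-s)\dd s .
\end{equation}
Let $\scrS$ denote the operators whose position kernel, or equivalently momentum kernel, lies in $\scrS(\RR^{2d})$. Our first lemma says that the damping keeps $K$ localised near the scatterer. It rests on the polynomial growth of moments under a Schr\"odinger evolution, as in Hunziker \cite{Hunziker}.

\begin{lem}\label{lem:schwartz}
For fixed $\beta>0$, the map $(\mu,F)\mapsto\scrR_\mu F$ is continuous from $\RR\times\scrS$ to $\scrS$.
\end{lem}

\begin{proof}
The position kernel of $F_s=U(s)FU(-s)$ solves a Schr\"odinger equation in $Z=(X,X')$ with Hamiltonian $\frac12(|D_X|^2-|D_{X'}|^2)+V(X)-V(X')$. Give the monomial $Z^jD_Z^k$ the weight $2|j|+|k|$, and let $\|F\|_{(n)}$ be the sum of $\|Z^jD_Z^kF\|_2$ over monomials of weight at most $n$. These norms define the topology of $\scrS$.

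The commutator of a monomial with the Hamiltonian is a sum of monomials of lower weight, multiplied by bounded functions. If $s\mapsto F_s$ is continuous in $\scrS$, unitarity therefore gives
\[
\|F_s\|_{(n)}\leq\|F\|_{(n)}+C_n\int_0^s\|F_u\|_{(n-1)}\dd u .
\]
By induction $\|F_s\|_{(n)}\leq C_n'(1+s)^n\|F\|_{(n)}$, locally uniformly in $\mu$. The continuity in $\scrS$ is clear for $\mu=0$ by Fourier transform. It follows for all $\mu$ by Picard iteration around the free evolution, since multiplication by the potential is bounded in each of the norms.

Integrating against $\e^{-\beta s}$ shows that $\scrR_\mu$ is bounded in each norm, locally uniformly in $\mu$. Continuity in $\mu$ follows from the resolvent identity
\[
(\scrR_\mu-\scrR_{\mu'})F=-2\pi\ii(\mu-\mu')\,\scrR_\mu[W,\scrR_{\mu'}F].\qedhere
\]
\end{proof}

Next put $B(s)=U(s)-U_0(s)$ and $V_y(X)=V(X)\e(y\cdot X)$. From $B(s)=-2\pi\ii\int_0^sU_0(s-u)VU(u)\dd u$ we obtain
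\begin{equation}\label{B}
\widehat{B(s)\varphi}(y)=-2\pi\ii\int_0^s\e((u-s)E_y)\,\langle V_y,U(u)\varphi\rangle\dd u .
\end{equation}
So $B(s)$ has a momentum kernel whose rows $B(s;y,\cdot)$ depend continuously on $y$ in $L^2$ and have norm at most $2\pi|s|\,\|V\|_2$. The same holds for the columns, since $B(s)^*=B(-s)$. The kernel is also jointly continuous, because \eqref{B} shows that $\widehat{U(-u)V_y}(y')$ is continuous in $(u,y,y')$. Define
\begin{align}
\sigma_\mu^\beta(y,y')&=\beta^2\int_0^\infty\e^{-\beta s}\,|B(s;y,y')|^2\dd s,\label{sigma}\\
Q_\mu^\beta\psi(y)&=\int_{\RR^d}\bigl[\sigma_\mu^\beta(y,y')\psi(y')-\sigma_\mu^\beta(y',y)\psi(y)\bigr]\dd y' .\label{Q}
\end{align}
Thus $\sigma_\mu^\beta$ is the transition rate $s^{-1}|B(s;y,y')|^2$, averaged over times of order $\beta^{-1}$. Exponential averages of this kind are a standard tool of scattering theory \cite{GG}.

\begin{lem}\label{lem:diagonal}
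For fixed $\beta>0$, the operator $Q_\mu^\beta$ is bounded on $L^2(\RR^d)$, locally uniformly in $\mu$, and is dissipative: $\Re\langle\psi,Q_\mu^\beta\psi\rangle\leq0$. If $\psi\in C_c^\infty(\RR^d)$ and $K=\scrR_\mu\bigl(-2\pi\ii[V,\psi(D)]\bigr)$, then
\begin{equation}
\beta K(y,y)=Q_\mu^\beta\psi(y).
\end{equation}
\end{lem}

\begin{proof}
Unitarity of $U=U_0+B$ gives $BB^*=-BU_0^*-U_0B^*$ and $B^*B=-U_0^*B-B^*U_0$. All terms have continuous kernels, so we may evaluate on the diagonal:
\begin{equation}\label{unitarity}
\int|B(s;y,y')|^2\dd y'=-2\Re\bigl(\e(sE_y)B(s;y,y)\bigr)=\int|B(s;y',y)|^2\dd y' .
\end{equation}
Hence $\int\sigma_\mu^\beta(y,y')\dd y'$ and $\int\sigma_\mu^\beta(y',y)\dd y'$ have a common value $\nu(y)\leq8\pi^2\beta^{-1}\|V\|_2^2$. By Cauchy--Schwarz,
\[
\iint\sigma_\mu^\beta(y,y')\,|\psi_1(y)\psi_2(y')|\dd y\dd y'\leq\|\nu^{1/2}\psi_1\|_2\,\|\nu^{1/2}\psi_2\|_2 ,
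\]
which proves both boundedness and dissipativity.

The operator $F=-2\pi\ii[V,\psi(D)]$ has kernel $-2\pi\ii\,\widehat V(y-y')(\psi(y')-\psi(y))$, so it lies in $\scrS$. Since $\psi(D)$ commutes with $H_0$, the derivative of $U(s)\psi(D)U(-s)$ is $U(s)FU(-s)$. Integration by parts gives
\[
\beta K=\beta^2\int_0^\infty\e^{-\beta s}\bigl(U(s)\psi(D)U(-s)-\psi(D)\bigr)\dd s,
\]
with convergence in $\scrS$. The bracket equals $B\psi(D)B^*+B\psi(D)U_0^*+U_0\psi(D)B^*$. By \eqref{unitarity}, its kernel at $(y,y)$ is
\[
\int\bigl[\,|B(s;y,y')|^2\psi(y')-|B(s;y',y)|^2\psi(y)\bigr]\dd y' .\qedhere
\]
\end{proof}

\section{Passing to the Limit $r\to0$}\label{sec:limit}

In this section $\alpha$ is fixed, and constants may depend on it. Let $Q^\beta$ be the bounded dissipative operator on $\scrH$ which acts on $g(x,\cdot)$ as $Q_{\lambda(x)}^\beta$.

\subsection{The Corrector}

\begin{prop}[Limit of the generator]\label{prop:corrector}
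For each $g\in\scrC$ there are $g_\eps$ in the domain of $G_\eps$ such that, in $\scrH$ as $\eps\to0$,
\begin{equation}\label{corrector}
g_\eps\to g,\qquad G_\eps g_\eps+\frac\beta\eps(1-\Gamma_\alpha)g\to-y\cdot\nabla_xg+\Gamma_\alpha Q^\beta g .
\end{equation}
\end{prop}

The idea is to solve for the response of each scatterer as if it were alone and all modes were damped. The modes with small $\xi$ are in fact undamped, and the resulting discrepancy is the collision term.

\begin{proof}
Put
\[
k_q=(\beta-L-L_q)^{-1}L_qg,\qquad g_\eps=g+\sum_qk_q .
\]
Since $L_qg+(L+L_q-\beta)k_q=0$, formula \eqref{generator} gives the exact identity
\begin{equation}\label{identity}
G_\eps g_\eps+\frac\beta\eps(1-\Gamma_\alpha)g=-y\cdot\nabla_xg+\frac1\eps\sum_{q\neq q'}L_{q'}k_q+\frac\beta\eps\,\Gamma_\alpha\sum_qk_q .
\end{equation}

To describe $k_q$, move its scatterer to the origin. Then $\Op_\eps(k_q)$ is the translate by $X_q$ of $K_{\eps,x_q}$, where
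\[
K_{\eps,x}=\scrR_{\lambda(x)}F_{\eps,x},\qquad F_{\eps,x}=-2\pi\ii\bigl[\lambda(x)W,\Op_\eps(g(x+\cdot\,,\cdot))\bigr].
\]
By \eqref{Opeps}, the kernel $F_{\eps,x}(y,y')$ equals
\[
-2\pi\ii\,\lambda(x)\int\e(x\cdot\xi)\,\widehat W(y-y'-\eps\xi)\bigl[\tilde g(\xi,y'+\tfrac12\eps\xi)-\tilde g(\xi,y-\tfrac12\eps\xi)\bigr]\dd\xi .
\]
As $g\in\scrC$, this formula defines a continuous map $(\eps,x)\mapsto F_{\eps,x}$ from $[0,1]\times\RR^d$ to $\scrS$. It has compact support, and $F_{0,x}=-2\pi\ii[\lambda(x)W,g(x,D)]$. By Lemma \ref{lem:schwartz}, the map $(\eps,x)\mapsto K_{\eps,x}\in\scrS$ is also continuous with compact support, and hence bounded. By Lemma \ref{lem:diagonal},
\begin{equation}\label{K0}
\beta K_{0,x}(y,y)=Q^\beta g(x,y).
\end{equation}

\emph{Nondiagonal terms.} The position kernel of $\Op_\eps(k_q)$ is $O(\langle X-X_q\rangle^{-n}\langle X'-X_q\rangle^{-n})$ for every $n$, uniformly in $q$ and $\eps$. For $q\neq q'$ we have $|X_q-X_{q'}|\geq b_\scrP/r$. So \eqref{symbol} and the decay of $W$ give, for every $n$,
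\[
\|k_q\|^2=O(\eps^d),\qquad|\langle k_q,k_{q'}\rangle|+\|L_{q'}k_q\|=O(r^n)\quad(q\neq q').
\]
There are only $O(\eps^{1-d})$ scatterers. Hence $\|\sum_qk_q\|^2=O(\eps)$, so that $g_\eps\to g$, and the sum over $q\neq q'$ in \eqref{identity}, with its factor $\eps^{-1}$, tends to zero.

\emph{Diagonal terms.} Translation by $X_q$ multiplies a momentum kernel by $\e(-X_q\cdot(y-y'))$. By \eqref{symbol}, the last term of \eqref{identity} therefore has Fourier transform
\begin{equation}\label{sum}
\beta\,\Gamma(\alpha\xi)\;\eps^{d-1}\sum_q\e(-x_q\cdot\xi)\,K_{\eps,x_q}(y+\tfrac12\eps\xi,y-\tfrac12\eps\xi).
\end{equation}
This is bounded by the square-integrable function $C\,\Gamma(\alpha\xi)\langle y\rangle^{-d}$. For fixed $(\xi,y)$, the kernel in the sum differs from $K_{0,x_q}(y,y)$ by $o(1)$, uniformly in $q$. Since $\eps^{d-1}=(r^{d-1})^d$ and $x_q=r^{d-1}q$, assumption \eqref{riemann} shows that \eqref{sum} tends to
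\[
\beta\,\Gamma(\alpha\xi)\int\e(-x\cdot\xi)\,K_{0,x}(y,y)\dd x .
\]
By \eqref{K0} this is the Fourier transform of $\Gamma_\alpha Q^\beta g$. Dominated convergence completes the proof.
\end{proof}

\subsection{The Limit at Fixed Damping}

Let $\Pi_\alpha$ be the orthogonal projection onto the kernel of $1-\Gamma_\alpha$. It multiplies $\tilde g$ by the indicator function of $\{\xi:\Gamma(\alpha\xi)=1\}$, so it preserves $\scrC$. The operator
\begin{equation}
A_\alpha=-y\cdot\nabla_x+\Pi_\alpha Q^\beta\Pi_\alpha
\end{equation}
generates a contraction semigroup on $\scrH$ which commutes with $\Pi_\alpha$. The space $\scrC$ is a core for $A_\alpha$, and hence $\Pi_\alpha\scrC$ is a core for its restriction to $\Pi_\alpha\scrH$.

\begin{thm}[Low-density limit]\label{thm:fixed}
For all $a\in\scrH$ and $t>0$ we have $\e^{tG_\eps}a\to\e^{tA_\alpha}\Pi_\alpha a$ in $\scrH$ as $\eps\to0$.
\end{thm}

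\begin{proof}
Multiplying \eqref{corrector} by $\eps$ gives
\begin{equation}\label{fast}
\eps G_\eps g_\eps\to-\beta(1-\Gamma_\alpha)g\qquad(g\in\scrC).
\end{equation}
By the Trotter--Kato theorem, $\e^{s\eps G_\eps}\to\e^{-s\beta(1-\Gamma_\alpha)}$ strongly for each $s\geq0$. Since $\e^{tG_\eps}$ is a contraction semigroup and $s\eps<t$ for small $\eps$,
\[
\limsup_{\eps\to0}\|\e^{tG_\eps}a\|\leq\inf_{s\geq0}\|\e^{-s\beta(1-\Gamma_\alpha)}a\|=\|\Pi_\alpha a\| .
\]
This proves the theorem when $\Pi_\alpha a=0$.

It remains to treat $a\in\Pi_\alpha\scrH$. Let $\scrG$ be the set of points of $\scrH\times\scrH$ whose distance from the graph of $G_\eps$ tends to zero. It is a closed linear subspace. By \eqref{fast} and $\eps g_\eps\to0$, it contains $(0,(1-\Gamma_\alpha)g)$ for every $g\in\scrC$. The closure of $(1-\Gamma_\alpha)\scrC$ is $\ker\Pi_\alpha$, so $\scrG$ contains $\{0\}\times\ker\Pi_\alpha$.

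If $g\in\Pi_\alpha\scrC$, then $(1-\Gamma_\alpha)g=0$, and \eqref{corrector} says that $(g,-y\cdot\nabla_xg+\Gamma_\alpha Q^\beta g)\in\scrG$. As $(\Gamma_\alpha-\Pi_\alpha)Q^\beta g\in\ker\Pi_\alpha$, we conclude that $(g,A_\alpha g)\in\scrG$. The Trotter--Kato theorem now applies with $\scrH'=\Pi_\alpha\scrH$.
\end{proof}

\section{Identifying the Linear Boltzmann Equation}\label{sec:LB}

The configuration $\scrP$ has now disappeared, and what remains is to find the limit of $Q_\mu^\beta$ as $\beta\to0$. We need one lemma for energies in a compact subset of $(0,\infty)$, and one for all other energies.

\begin{lem}\label{lem:T}
Let $(\mu,z)$ range over a compact subset of $\RR\times\{\Re z>0,\ \Im z\geq0\}$, and let $y,y'\in\RR^d$. Then $T_\mu(z;y,y')$ is jointly continuous, and
\[
|T_\mu(z;y,y')|+\|T_\mu(z;\cdot\,,y')\|_2\leq C.
\]
\end{lem}

\begin{proof}
The resolvent identity gives
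\[
M_{\mu'}(z)=\bigl(1-(\mu'-\mu)M_\mu(z)\langle X\rangle^2W\bigr)^{-1}M_\mu(z)
\]
for $\mu'$ near $\mu$, uniformly for $z$ in a compact set. Together with the limiting absorption principle, this shows that $M_\mu(z)$ is jointly norm-continuous. By \eqref{Tdef}, $T_\mu(z;\cdot\,,y')$ is the Fourier transform of
\[
V_{y'}+V\langle X\rangle M_\mu(z)\langle X\rangle V_{y'} .
\]
This is a bounded continuous function of $(\mu,z,y')$ with values in $L^1\cap L^2$.
\end{proof}

\begin{lem}\label{lem:L4}
For $\varphi\in L^2(\RR^d)$ and $s>0$ we have $\|\widehat{B(s)\varphi}\|_4^2\leq4\pi s\,\|V\|_2\|\varphi\|_2^2$. For fixed $\mu$ and $\varphi$, the left-hand side is $o(s)$ as $s\to\infty$.
\end{lem}

\begin{proof}
Write $w_s=\widehat{B(s)\varphi}$. Then $\|w_s\|_2\leq2\|\varphi\|_2$, and \eqref{B} gives $\|w_s\|_\infty\leq2\pi s\|V\|_2\|\varphi\|_2$. The bound follows from $\|w_s\|_4^2\leq\|w_s\|_2\|w_s\|_\infty$. It implies that the vectors $\varphi$ satisfying the second claim form a closed subspace. We may therefore treat the point spectrum and the continuous spectrum of $H_\mu$ separately.

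If $\varphi$ is an eigenvector, then $|w_s|\leq2|\widehat\varphi|$. So $s^{-2}|w_s|^4$ tends to zero almost everywhere and is at most $C|\widehat\varphi|^2$, and its integral tends to zero.

If the spectral measure $m$ of $\varphi$ has no atoms, then \eqref{B} and the spectral theorem give
\[
\frac{|w_s(y)|^2}{s^2}\leq C\int\min\Bigl\{1,\frac1{s^2(E-E_y)^2}\Bigr\}\dd m(E)\leq C\,m\bigl(\{|E-E_y|\leq s^{-1/2}\}\bigr)+\frac{C\,m(\RR)}{s}.
\]
This tends to zero uniformly in $y$, because the distribution function of $m$ is uniformly continuous. Hence $\|w_s\|_\infty=o(s)$.
\end{proof}

Define $Q_\mu^0$ by \eqref{Q} with $\Sigma_\mu$ in place of $\sigma_\mu^\beta$, and let $Q^0$ act on $g(x,\cdot)$ as $Q^0_{\lambda(x)}$. The right-hand side of \eqref{LB} is $Q^0f$.

\begin{prop}[Zero-damping limit]\label{prop:Q}
For each $g\in\scrC$ we have $Q^\beta g\to Q^0g$ in $\scrH$ as $\beta\to0$.
\end{prop}

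\begin{proof}
We may take $g=\phi(x)\psi(y)$. By dominated convergence in $x$, it suffices to show that $Q_\mu^\beta\psi\to Q_\mu^0\psi$ in $L^2$ for each $\mu$, with norms bounded for $|\mu|\leq\|\lambda\|_\infty$ and $\beta\leq1$. All constants below are uniform in this range, and we drop the index $\mu$.

Put $\eta=\beta/4\pi$ and $z=E+\ii\eta$, and let $\ell(u)=\pi^{-1}\eta/(u^2+\eta^2)$ be the Poisson kernel. We have
\[
\int_0^\infty\e(zs)U(s)\dd s=\frac{\ii}{2\pi}R(z),\qquad R-R_0=R_0TR_0,\qquad RV=R_0T .
\]
Plancherel's theorem in the variable $s$, applied to $\e^{-\beta s/2}B(s;y,y')$ and to $\e^{-\beta s/2}\widehat{U(s)V_{y'}}(y)$ on $s>0$, therefore gives
\begin{gather}
\sigma^\beta(y,y')=4\pi^2\int_\RR\ell(E-E_y)\,\ell(E-E_{y'})\,|T(z;y,y')|^2\dd E,\label{plancherel1}\\
\int_\RR\ell(E-E_y)\,|T(z;y,y')|^2\dd E=\beta\int_0^\infty\e^{-\beta s}\,\bigl|\widehat{U(s)V_{y'}}(y)\bigr|^2\dd s .\label{plancherel2}
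\end{gather}

Both terms of \eqref{Q} involve $\sigma^\beta$ only when its second argument lies in $\supp\psi$, so let $y'\in\supp\psi$. Choose compact intervals $I,J\subset(0,\infty)$ such that the interior of $I$ contains all these $E_{y'}$, and the interior of $J$ contains $I$. Split \eqref{plancherel1} as $\sigma_1+\sigma_2+\sigma_3$ according to the three regions
\[
E\in I,\ E_y\in J;\qquad\qquad E\in I,\ E_y\notin J;\qquad\qquad E\notin I .
\]

\emph{The main region.} The gain term $\int\sigma_1(y,y')\psi(y')\dd y'$ vanishes unless $E_y\in J$, and then equals
\[
4\pi^2\int_I\int_I\ell(E-E_y)\,\ell(E'-E)\Bigl[\int|T(E+\ii\eta;y,y')|^2\,\psi(y')\,\delta(E'-E_{y'})\dd y'\Bigr]\dd E'\dd E .
\]
By Lemma \ref{lem:T}, the bracket is bounded and continuous in $(E,E',\eta)$ up to $\eta=0$. It vanishes for $E'$ outside a compact subset of the interior of $I$. The probability density $\ell(E-E_y)\ell(E'-E)$ concentrates at $E=E'=E_y$ as $\eta\to0$. Since $4\pi^2\delta(E_y-E_{y'})=8\pi^2\delta(|y|^2-|y'|^2)$, the gain term converges pointwise and boundedly to $\int\Sigma(y,y')\psi(y')\dd y'$.

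Likewise, the loss rate $\int\sigma_1(y,y')\dd y$ equals
\[
4\pi^2\int_I\int_J\ell(E-E_{y'})\,\ell(E'-E)\Bigl[\int|T(E+\ii\eta;y,y')|^2\,\delta(E'-E_y)\dd y\Bigr]\dd E'\dd E,
\]
and converges pointwise and boundedly on $\supp\psi$ to $\int\Sigma(y,y')\dd y$. The contribution of $\sigma_1$ to \eqref{Q} is supported in a fixed compact set. It is therefore bounded in $L^2$ and converges there to $Q_\mu^0\psi$.

\emph{The remaining regions.} For $j=2,3$, the contribution of $\sigma_j$ to \eqref{Q} has $L^2$ norm at most
\begin{equation}\label{remainder}
\int\|\sigma_j(\cdot\,,y')\|_2\,|\psi(y')|\dd y'+\|\psi\|_2\sup_{y'\in\supp\psi}\|\sigma_j(\cdot\,,y')\|_1 .
\end{equation}
In the second region $\ell(E-E_y)\leq C\beta$. By Lemma \ref{lem:T} and $\int\ell=1$, the function $\sigma_2(\cdot\,,y')$ is $O(\beta)$ in $L^1$ and in $L^\infty$. Hence \eqref{remainder} is $O(\beta)$ for $j=2$.

In the third region $\ell(E-E_{y'})\leq C\beta$, so \eqref{plancherel2} gives
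\[
\sigma_3(y,y')\leq C\beta^2\int_0^\infty\e^{-\beta s}\,\bigl|\widehat{U(s)V_{y'}}(y)\bigr|^2\dd s .
\]
By unitarity, $\|\sigma_3(\cdot\,,y')\|_1=O(\beta)$. Writing $U=U_0+B$, we also get
\[
\|\sigma_3(\cdot\,,y')\|_2\leq C\beta^2\int_0^\infty\e^{-\beta s}\Bigl(\|\widehat V\|_4^2+\|\widehat{B(s)V_{y'}}\|_4^2\Bigr)\dd s .
\]
By Lemma \ref{lem:L4}, this is uniformly bounded and tends to zero for each $\mu$ and $y'$. So for $j=3$ the quantity \eqref{remainder} is bounded, and it tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct the solution of \eqref{LB}. Write $\scrH=\bigoplus_{n\in\ZZ}\scrH_n$, where $\scrH_n$ consists of the functions supported in $2^n<|y|<2^{n+1}$. Both $y\cdot\nabla_x$ and $Q^0$ respect this decomposition. As in Section \ref{sec:rescale}, $\scrC\cap\scrH_n$ is a core for $y\cdot\nabla_x$ in $\scrH_n$.

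In polar coordinates, $\Sigma_\mu(y,y')\dd y'$ is $4\pi^2|y|^{d-2}|T_\mu|^2$ times the angular measure on the sphere $|y'|=|y|$. So $Q^0$ is bounded on $\scrH_n$ by Lemma \ref{lem:T}. It is dissipative there by Lemma \ref{lem:diagonal}, Proposition \ref{prop:Q} and density. Thus $-y\cdot\nabla_x+Q^0$ generates a contraction semigroup on each $\scrH_n$. The direct sum $A$ of these generators generates a contraction semigroup on $\scrH$, and has $\scrC$ as a core. The function $f(t)=\e^{tA}a$ is the unique mild solution of \eqref{LB}.

Since $\Gamma=1$ near the origin, each $g\in\scrC$ satisfies $\Pi_\alpha g=g$ for small $\alpha$, and $\Pi_\alpha\to1$ strongly. Proposition \ref{prop:Q} therefore gives $A_\alpha g\to Ag$ for all $g\in\scrC$. By Theorem \ref{thm:fixed} and the Trotter--Kato theorem,
\[
\lim_{\alpha\to0}\lim_{\eps\to0}\e^{tG_\eps}a=\lim_{\alpha\to0}\e^{tA_\alpha}\Pi_\alpha a=\e^{tA}a=f(t),
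\]
with both limits in the norm of $\scrH$. In view of \eqref{generator} and \eqref{isometry}, this proves \eqref{weak} and \eqref{strong}.
\end{proof}

\bigskip

\noindent Remark: Lemma \ref{lem:L4} is what allows $H_\mu$ to have bound states or a resonance at zero energy. If $T_\mu(z;y,y')$ is bounded uniformly for $\Im z>0$ and $|\mu|\leq\|\lambda\|_\infty$, then $\sigma_3(\cdot\,,y')$ is $O(\beta)$ in $L^\infty$ as well as in $L^1$, and that lemma can be omitted.

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

\bibitem{BPR} G. Bal, G. Papanicolaou and L. Ryzhik, Radiative transport limit for the random Schr\"odinger equation, Nonlinearity 15 (2002), 513--529.

\bibitem{BBS} C. Boldrighini, L. A. Bunimovich and Ya. G. Sinai, On the Boltzmann equation for the Lorentz gas, J. Stat. Phys. 32 (1983), 477--501.

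\bibitem{Castella1} F. Castella, From the von Neumann equation to the quantum Boltzmann equation in a deterministic framework, J. Stat. Phys. 104 (2001), 387--447.

\bibitem{Castella2} F. Castella, From the von Neumann equation to the quantum Boltzmann equation II: identifying the Born series, J. Stat. Phys. 106 (2002), 1197--1220.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{EE} D. Eng and L. Erd\H{o}s, The linear Boltzmann equation as the low density limit of a random Schr\"odinger equation, Rev. Math. Phys. 17 (2005), 669--743.

\bibitem{EY} L. Erd\H{o}s and H.-T. Yau, Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation, Comm. Pure Appl. Math. 53 (2000), 667--735.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, Markov Processes: Characterization and Convergence, Wiley, 1986.

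\bibitem{Gallavotti} G. Gallavotti, Divergences and the approach to equilibrium in the Lorentz and the wind-tree models, Phys. Rev. 185 (1969), 308--322.

\bibitem{GG} M. Gell-Mann and M. L. Goldberger, The formal theory of scattering, Phys. Rev. 91 (1953), 398--408.

\bibitem{Griffin} J. Griffin, Derivation of the linear Boltzmann equation from the damped quantum Lorentz gas with a general scatterer configuration, arXiv:2201.08229.

\bibitem{GM1} J. Griffin and J. Marklof, Quantum transport in a low-density periodic potential: homogenisation via homogeneous flows, Pure Appl. Anal. 1 (2019), 571--614.

\bibitem{GM2} J. Griffin and J. Marklof, Quantum transport in a crystal with short-range interactions: the Boltzmann--Grad limit, J. Stat. Phys. 184 (2021).

\bibitem{Hunziker} W. Hunziker, On the space-time behavior of Schr\"odinger wavefunctions, J. Math. Phys. 7 (1966), 300--304.

\bibitem{Kato} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959), 403--425.

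\bibitem{Kurtz69} T. G. Kurtz, Extensions of Trotter's operator semigroup approximation theorems, J. Funct. Anal. 3 (1969), 354--375.

\bibitem{Kurtz73} T. G. Kurtz, A limit theorem for perturbed operator semigroups with applications to random evolutions, J. Funct. Anal. 12 (1973), 55--67.

\bibitem{MS} J. Marklof and A. Str\"ombergsson, The Boltzmann--Grad limit of the periodic Lorentz gas, Ann. of Math. 174 (2011), 225--298.

\bibitem{Mikkelsen} S. Mikkelsen, Schr\"odinger evolution in a low-density random potential: annealed convergence to the linear Boltzmann equation for general semiclassical Wigner measures, arXiv:2303.05176.

\bibitem{Spohn77} H. Spohn, Derivation of the transport equation for electrons moving through random impurities, J. Stat. Phys. 17 (1977), 385--412.

\bibitem{Spohn78} H. Spohn, The Lorentz process converges to a random flight process, Comm. Math. Phys. 60 (1978), 277--290.

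\end{thebibliography}

\end{document}
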